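\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\iso}{\cong}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\sHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Qcoh}{\mathbf{Qcoh}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\fF}{\mathsf{F}}
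\newcommand{\fG}{\mathsf{G}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\kn}{\mathcal{N}}
\newcommand{\kj}{\mathcal{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Cv}{\ensuremath{(\diamond)}}
\newcommand{\Ce}{\ensuremath{(\dagger)}}

\begin{document}

\title[Fourier--Mukai functors and negative extensions]{Fourier--Mukai functors and the vanishing of negative extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study exact functors between derived categories with supports, assuming only that there are no negative extensions between images of sheaves. We prove that such a functor has a unique Fourier--Mukai kernel when the support of the target is proper and the source satisfies a depth condition. No projectivity is needed. When the source is a normal scheme with any closed support, we determine exactly when the vanishing forces a kernel to exist, both for proper and for arbitrary targets.
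\end{abstract}

\maketitle

\section{Introduction}

A basic problem about derived categories is to recognize the exact functors which come from a kernel. For $i=1,2$, let $Z_i$ be a closed subscheme of a scheme $X_i$. Let $\bT$ be one of the categories $\Perf_{Z_1}(X_1)$ and $\Db_{Z_1}(X_1)$ of perfect, respectively bounded coherent, complexes with cohomology supported on $Z_1$. An exact functor $\fF\colon\bT\to\Db_{Z_2}(X_2)$ is of \emph{Fourier--Mukai type} if it is isomorphic, as an exact functor, to
\[
\Phi_\kk:=(p_2)_*(\kk\otimes p_1^*(-))
\]
for some \emph{kernel} $\kk\in\D_{Z_1\times Z_2}(\Qcoh(X_1\times X_2))$.

Orlov \cite{Or} proved that fully faithful functors between the derived categories of smooth projective varieties are of this type. Some hypothesis is necessary, by the examples in \cite{RVN,CO}. Orlov's theorem was extended to projective schemes without $0$-dimensional torsion by Lunts and Orlov \cite{LO} (see also \cite{Ba}), and to smooth proper varieties by Olander \cite{Ol}. In another direction, Canonaco and Stellari \cite{CS1} showed that for smooth projective varieties much less than full faithfulness is needed. Setting $\bE:=\bT\cap\Coh(X_1)$, their condition is
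\begin{itemize}
\item[\Cv] \emph{$\Hom(\fF(A),\fF(B)[i])=0$ for all $A,B\in\bE$ and all $i<0$.}
\end{itemize}

The same authors treated supports in \cite[Thm.\ 1.1]{CS2}. There $X_1$ is quasi-projective with an ample divisor $H$, the subscheme $Z_1$ is projective, and the structure sheaves $\ko_{iZ_1}$ of its infinitesimal neighbourhoods are perfect. They obtain a kernel for $\fF\colon\Perf_{Z_1}(X_1)\to\Perf_{Z_2}(X_2)$ from \Cv\ together with a second condition: for each $K$ without cohomology in positive degrees,
\begin{equation}\label{eq:second}
\Hom(\fF(K),\fF(\ko_{iZ_1}(-jH)))=0\qquad\text{for } j\gg i\gg0.
\end{equation}
They prove that the kernel is unique if $X_1$ and $X_2$ are smooth and quasi-projective over a perfect field.

\medskip

Our purpose is to decide when \Cv\ is enough by itself. We say that $\bT$ has \emph{enough sheaves} if every coherent sheaf supported on $Z_1$ is a quotient of some $B\in\bE$. This is automatic for $\Db_{Z_1}(X_1)$, and it holds for $\Perf_{Z_1}(X_1)$ in the setting of \cite{CS2}. We say that $\bT$ has \emph{enough sheaves of positive depth} if one can moreover take $T_0(B)=0$, where $T_0(B)$ is the largest subsheaf with finite support. We also consider the following consequence of \eqref{eq:second}:
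\begin{itemize}
\item[\Ce] \emph{For all $A,B\in\bE$ there is a surjection $B'\to B$, with $B'\in\bE$, such that the map $\Hom(\fF(A),\fF(B'))\to\Hom(\fF(A),\fF(B))$ is zero.}
\end{itemize}

\begin{thm}\label{thm:main}
Let $X_1$ and $X_2$ be separated schemes of finite type over a field, with closed subschemes $Z_1$ and $Z_2$. Suppose that $\bT$ has enough sheaves, and let $\fF\colon\bT\to\Db_{Z_2}(X_2)$ be an exact functor satisfying \Cv. Assume one of the following:
\begin{itemize}
\item[(a)] $Z_2$ is proper and $\bT$ has enough sheaves of positive depth;
\item[(b)] $\fF$ satisfies \Ce.
\end{itemize}
Then $\fF\iso\Phi_\kk$ for some $\kk\in\Db_{Z_1\times Z_2}(\Qcoh(X_1\times X_2))$, and $\kk$ is unique up to isomorphism.
\end{thm}

Case (b) contains \cite[Thm.\ 1.1]{CS2}. It removes the projectivity assumptions, as well as the extra hypotheses in the uniqueness statement. In case (a) nothing beyond \Cv\ is asked of the functor. The depth condition holds for $\Db_{Z_1}(X_1)$ when $X_1$ is normal and $Z_1$ has no isolated points, and for $\Db(X_1)$ whenever $T_0(\ko_{X_1})=0$. In the latter case it also holds for $\Perf(X_1)$ if $X_1$ has enough vector bundles. In particular, \Cv\ can replace full faithfulness in Olander's theorem.

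The second result shows that the hypotheses in (a) are needed, and gives a complete answer for normal schemes. Recall that $\Db_Z(X)=\Perf_Z(X)$ when $X$ is smooth.

\begin{thm}\label{thm:sharp}
Fix a normal scheme $X_1$ and a closed subscheme $Z_1$. Consider the exact functors $\Db_{Z_1}(X_1)\to\Db_{Z_2}(X_2)$ satisfying \Cv, for varying $(X_2,Z_2)$.
\begin{itemize}
\item[(i)] Those with $Z_2$ proper are all of Fourier--Mukai type if and only if $\dim\ko_{X_1,z}\le1$ for every isolated point $z$ of $Z_1$. Otherwise there is a counterexample with $X_2=Z_2=\PP^1$.
\item[(ii)] They are all of Fourier--Mukai type if and only if $\dim\ko_{X_1,z}\le1$ for every point $z$ of $Z_1$. Otherwise there is a counterexample in which $X_2=Z_2$ is a smooth quasi-projective variety.
\end{itemize}
\end{thm}

The counterexamples are explicit and exist over every field.

\medskip

\noindent{\bf Motivations.} The standard examples of supported categories are the local Calabi--Yau categories, such as those attached to the exceptional curve of a resolved $A_n$-singularity or to the zero section of $\omega_{\PP^2}$. For these, Theorem \ref{thm:main} gives the same criterion as for a smooth projective variety. Another example is the category $\Db_z(X)$ supported at a closed point of a smooth variety. When $X$ is a curve, \Cv\ is sufficient by a separate argument in \cite[Sect.\ 4.4]{CS2}. Theorem \ref{thm:sharp} shows that this fails in every higher dimension.

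Part (ii) applies even to $X_1=Z_1=\PP^2$. Consequently \cite[Prop.\ 3.13]{CS2}, which deduces \eqref{eq:second} from \Cv\ for $X_1=Z_1$ smooth and projective, has to be read with $Z_2$ proper. This is the case in which the left adjoint used in its proof is available.

\medskip

\noindent{\bf The plan of the paper.} Section \ref{sec:prel} contains preliminary material. In Section \ref{sec:ext} we extend isomorphisms of functors from $\bE$ to $\bT$ under \Ce, and we show that (a) implies \Ce. Kernels are constructed in Section \ref{sec:ker}, where Theorem \ref{thm:main} is proved. Section \ref{sec:counter} contains the counterexamples and the proof of Theorem \ref{thm:sharp}.

\medskip

\noindent{\bf Notation.} Schemes are separated and of finite type over a field $\K$. Categories and functors are $\K$-linear, and functors between derived categories are derived. As in \cite{CS2}, morphisms of exact functors commute with shifts. We write $\bT^{[a,b]}$, $\bT^{\le b}$ and $\bT^{\ge a}$ for the objects of $\bT$ whose cohomology sheaves lie in the indicated degrees. The fibre of a morphism is its cone shifted by $[-1]$. References to \cite{CS2} follow the arXiv version.

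\section{Preliminaries}\label{sec:prel}

In this section and the next, $Z$ is a closed subscheme of $X$, the category $\bT$ is $\Db_Z(X)$ or $\Perf_Z(X)$, and $\bE=\bT\cap\Coh(X)$. We introduce the covers which take the place of an ample sequence, and we collect some facts on perfect complexes.

\subsection{Covers}

Assume that $\bT$ has enough sheaves. A \emph{cover} of $K\in\bT$ is a morphism $P\to K$, with $P\in\bE$, which is surjective on $H^0$.

\begin{lem}\label{lem:cover}
{\rm (i)} Every $K\in\bT$ has a cover. Given $v\colon K\to L$ in $\bT$ with $H^0(L)=0$, there is a cover whose composition with $v$ is zero.

{\rm (ii)} If $K\in\bT^{[-n,0]}$ and $n\ge1$, the cone of any cover of $K$ lies in $\bT^{[-n,-1]}$. Hence the objects of $\bT^{[a,b]}$ are iterated extensions of objects of $\bE[-i]$, for $a\le i\le b$.
\end{lem}

\begin{proof}
We have $\Db_Z(X)=\Db(\Coh_Z(X))$ (see \cite[Prop.\ 2.7]{CS2}). So we can represent $K$ by a complex in $\Coh_Z(X)$ and map an object of $\bE$ onto its sheaf of $0$-cycles. For the second claim in (i), take a cover of the fibre of $v$. Part (ii) follows from the long exact cohomology sequence.
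\end{proof}

The subcategory $\bE\subseteq\Coh_Z(X)$ is closed under extensions and under kernels of surjections. By the dual of \cite[Thm.\ 12.1]{Ke1} and Lemma \ref{lem:cover}, the natural functor $\Db(\bE)\to\bT$ is an equivalence.

\subsection{Sheaves of positive depth}

Every coherent sheaf on a noetherian scheme is a quotient of a finite sum of ideal sheaves. Indeed, a section on an open set extends to a morphism from a power of the ideal of the complement.

\begin{ex}
If $T_0(\ko_X)=0$, it follows that $\Db(X)$ has enough sheaves of positive depth. The same holds for $\Perf_Z(X)$ if $X$ has enough vector bundles and all the $\ko_{iZ}$ are perfect with $T_0(\ko_{iZ})=0$. The last condition is satisfied if $T_0(\ko_Z)=0$ and either $Z=X$ or $Z$ is regularly embedded.
\end{ex}

\begin{lem}\label{lem:normal}
If $X$ is normal and $Z$ has no isolated points, then $\Db_Z(X)$ has enough sheaves of positive depth.
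\end{lem}

\begin{proof}
Let $A\in\Coh_Z(X)$. Write its annihilator as $\kj\cap\mathfrak q_1\cap\dots\cap\mathfrak q_r$, where $\ko_X/\kj$ is supported on $Z$ with $T_0(\ko_X/\kj)=0$, and $\ko_X/\mathfrak q_i$ is supported at a closed point $z_i\in Z$. Let $\mathfrak p_i$ be the ideal of an integral curve in $Z$ through $z_i$.

By a classical argument of Zariski, the symbolic power $\mathfrak p_i^{(m)}$ lies in $\mathfrak q_i$ for $m\gg0$. Namely, $\widehat\ko_{X,z_i}$ is a domain because $X$ is normal and excellent. So the symbolic powers of a prime lying over $\mathfrak p_i$ have zero intersection. By Chevalley's lemma they eventually lie in any given power of the maximal ideal.

For such $m$, the ideal $\kj\cap\bigcap_i\mathfrak p_i^{(m)}$ annihilates $A$. It defines a subscheme $Z'$ supported on $Z$ with $T_0(\ko_{Z'})=0$. Now write $A$ as a quotient of a finite sum of ideals of $\ko_{Z'}$.
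\end{proof}

\subsection{Approximation and boundedness}\label{subsec:facts}

Recall that $\D_Z(\Qcoh(X))$ is compactly generated, with compact objects $\Perf_Z(X)$. We will use three further facts.
\begin{itemize}
\item[(F1)] For $K\in\Db_Z(X)$ and any $m$, there is a morphism $Q\to K$ with $Q\in\Perf_Z(X)$ whose cone lies in degrees $\le-m$ (\cite[Tag 08ES]{St}).
\item[(F2)] A homological functor $h$ from $\Perf(X)$ to a Grothendieck category has a unique extension to a homological functor on $\D(\Qcoh(X))$ preserving direct sums. Its value at $C$ is the filtered colimit of the $h(Q)$ over the morphisms $Q\to C$ with $Q$ perfect (\cite[Sect.\ 2]{Kr}).
\item[(F3)] The category $\Db(X)$ has a strong generator (\cite{Ao}).
\end{itemize}

\begin{lem}\label{lem:bounded}
For every exact functor $\fG\colon\Db_Z(X)\to\Db(Y)$ there is $c$ such that $\fG$ sends complexes in degrees $\le0$ to complexes in degrees $\le c$.
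\end{lem}

\begin{proof}
Sheaves in $\Coh_Z(X)$ are iterated extensions of $\ko_Z$-modules, so we may assume $Z=X$. Let $C$ be a strong generator, with cohomology in degrees $[0,a]$. Put $\mathcal C_0=\{0\}$. Let $\mathcal C_m$ consist of the objects $M$ in a triangle $M_1\to M\to M_2$, where $M_1\in\mathcal C_{m-1}$ and $M_2$ is a finite sum of shifts of $C$. For some $m$, every object is a summand of an object of $\mathcal C_m$. It is therefore enough to find constants $c_m$ with the following property: any morphism $A\to M$, with $A$ in degrees $\le0$ and $M\in\mathcal C_m$, factors through an $M'$ such that $\fG(M')$ lies in degrees $\le c_m$.

We use induction on $m$. The composition $A\to M_2$ factors through the sum $M_2'$ of the summands $C[i]$ with $i\ge0$. The fibre $A'$ of $A\to M_2'$ lies in degrees $\le a+1$. The morphism $A'\to M$ factors through $M_1$, hence through an $M_1'$ with $\fG(M_1')$ in degrees $\le c_{m-1}+a+1$. Thus $A\to M$ factors through the cone $M'$ of $A'\to A\oplus M_1'$. As $M'$ is an extension of $M_2'$ by $M_1'$, we get $c_m$.
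\end{proof}

\section{Extending natural transformations}\label{sec:ext}

Throughout this section $\bT$ has enough sheaves. We first show that an exact functor satisfying \Cv\ and \Ce\ is determined by its restriction to $\bE$. Then we deduce \Ce\ from finiteness of the Hom spaces.

\subsection{The criterion}

The induction below is a variant of Orlov's \cite[Prop.\ 2.16]{Or}; compare \cite[Prop.\ 3.7]{CS2} and \cite[Sect.\ 4]{Ol}. Those arguments ask certain Hom spaces to vanish, while here only a map between them has to vanish.

\begin{prop}\label{prop:extend}
Let $\fF,\fG$ be exact functors from $\bT$ to a triangulated category, and suppose that $\fF$ satisfies \Cv. Assume either that $\fF$ satisfies \Ce, or that $\bT=\Db_Z(X)$ and $\Coh_Z(X)$ is hereditary. Then every isomorphism $\theta\colon\fF|_\bE\to\fG|_\bE$ extends to an isomorphism of exact functors.
\end{prop}

\begin{proof}
Put $\langle K,L\rangle:=\Hom(\fF(K),\fG(L))$. By \Cv\ and Lemma \ref{lem:cover},
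\begin{equation}\label{eq:van}
\langle K,L\rangle=0\qquad\text{for }K\in\bT^{\le-1},\ L\in\bT^{\ge0}.
\end{equation}

\smallskip\noindent{\bf Step 1.} \emph{If $0\to A'\to P\to A\to0$ is exact in $\bE$, then $\theta_A$ and $\theta_{A'}[1]$ are compatible with the connecting morphism $A\to A'[1]$.}

Complete $\theta_{A'}$ and $\theta_P$ to a morphism of triangles. Its third component has the same image as $\theta_A$ under $\langle A,A\rangle\to\langle P,A\rangle$. This map is injective by \eqref{eq:van}, and the claim follows.

In the hereditary case every object is a sum of shifted sheaves, and only $\Hom$ and $\Ext^1$ occur between sheaves. So Step 1 finishes the proof in that case. From now on we assume \Ce.

\smallskip\noindent{\bf Step 2.} \emph{For $K,L\in\bT^{\le0}$ there is a cover of $L$, with cone $L'$, such that $\langle K,L\rangle\to\langle K,L'\rangle$ is injective.}

Take covers $A\to K$ and $B\to L$, and let $B'\to B$ be given by \Ce. Then $\langle A,B'\rangle\to\langle A,B\rangle$ is zero, while $\langle K,B\rangle\to\langle A,B\rangle$ is injective by \eqref{eq:van}. Hence $\langle K,B'\rangle\to\langle K,B\rangle$ is zero, and the cover $B'\to L$ has the required property.

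\smallskip\noindent{\bf Step 3.} Set $\bT_n:=\bT^{[-n,0]}$ and $\theta^0:=\theta$. For $n\ge1$ we construct a natural transformation $\theta^n$ on $\bT_n$ which extends both $\theta^{n-1}$ and its shift $\vartheta:=\theta^{n-1}[1]$. The latter is defined on $\bT_{n-1}[1]$.

Let $K\in\bT_n$. We claim that there is a unique $\theta^n_K\in\langle K,K\rangle$ such that
\begin{equation}\label{eq:char}
\fG(v)\circ\theta^n_K=\vartheta_L\circ\fF(v)\qquad\text{for all }v\colon K\to L\text{ with }L\in\bT_{n-1}[1].
\end{equation}
Let $w\colon K\to K'$ be given by Step 2 for the pair $(K,K)$. Equation \eqref{eq:char} for $v=w$ has at most one solution. Now take any $v$. By Lemma \ref{lem:cover} there is a cover $P\to K$, with cone $w'\colon K\to K''$, such that both $w$ and $v$ factor through $w'$. The morphism $K''\to P[1]$ lies in $\bT_{n-1}[1]$, so axiom (TR3) gives a solution of \eqref{eq:char} for $w'$. It is also a solution for $v$ and for $w$. Being a solution for $w$, it does not depend on $v$. This proves the claim.

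Let $u\colon K\to L$ be a morphism in $\bT_n$, and let $s\colon L\to L'$ be given by Step 2 for $(K,L)$. By \eqref{eq:char},
\[
\fG(s)\circ\theta^n_L\circ\fF(u)=\vartheta_{L'}\circ\fF(s\circ u)=\fG(s)\circ\fG(u)\circ\theta^n_K.
\]
The choice of $s$ allows us to cancel $\fG(s)$, so $\theta^n$ is natural.

Taking $v=\id$ in \eqref{eq:char} shows that $\theta^n$ extends $\vartheta$. If $K\in\bT_{n-1}$, then $\theta^{n-1}_K$ solves \eqref{eq:char} for $v=w$. For $n=1$ this is Step 1. For $n\ge2$ it follows from the naturality of $\theta^{n-1}$, since $K'$ lies in $\bT_{n-2}[1]$, where $\theta^{n-1}$ and $\vartheta$ agree. Hence $\theta^n$ extends $\theta^{n-1}$.

The $\theta^n$ and their shifts define a morphism of exact functors $\fF\to\fG$. It is invertible because $\bE$ generates $\bT$.
\end{proof}

\subsection{Functors with finite dimensional values}

The next result is what makes the second condition of \cite{CS2} unnecessary. Its proof uses no line bundles.

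\begin{prop}\label{prop:efface}
Let $h$ be a homological functor from $\bT$ to finite dimensional vector spaces which vanishes on $\bT^{\ge1}$. If $B\in\bE$ and $T_0(B)=0$, there is a surjection $B'\to B$, with $B'\in\bE$, such that $h(B')\to h(B)$ is zero.
\end{prop}

\begin{proof}
Extend the functor $Q\mapsto h(B\otimes Q)$ from $\Perf(X)$ to $\D(\Qcoh(X))$ by (F2). By Brown representability \cite{Ne}, the $\K$-linear dual of the extension is represented by some $M\in\D(\Qcoh(X))$. Thus, naturally in $Q\in\Perf(X)$,
\begin{equation}\label{eq:M}
\Hom(Q,M)=h(B\otimes Q)^*.
\end{equation}
We will show that the sheaf $H^0(M)$ is zero. Put $r(C):=H^0(X,C\otimes M)$. This homological functor preserves direct sums, and $r(Q)=h(\sHom(Q,B))^*$ for perfect $Q$.

\smallskip\noindent{\bf Step 1.} \emph{If $C$ is a bounded complex of quasi-coherent sheaves in degrees $\le-1$, then $r(C)=0$.}

If $C$ is perfect, this holds because $\sHom(C,B)\in\bT^{\ge1}$. In general, by (F2), any element of $r(C)$ comes from a morphism $Q\to C$ with $Q$ perfect. This morphism factors through a subcomplex of coherent sheaves. By (F1), with $m$ large, it then factors through a perfect complex in degrees $\le-1$. So the element is zero.

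\smallskip\noindent{\bf Step 2.} By Step 1, the restriction of $r$ to the Grothendieck category $\Qcoh(X)$ is right exact, and so it preserves all colimits. Hence there is a quasi-coherent sheaf $\kn$ with $r(C)^*=\Hom(C,\kn)$ for $C\in\Qcoh(X)$. The space $\Gamma(X,\kn)\iso h(B)$ is finite dimensional.

We claim that $\kn$ has no nonzero subsheaf of finite length. For a closed point $z$, let $Q$ be the Koszul complex on generators of the ideal of $z$ in an affine neighbourhood, extended by zero. Since $T_0(B)=0$, we have $\sHom(Q,B)\in\bT^{\ge1}$, so $r(Q)=0$. By Step 1, $r(Q)$ surjects onto $r(\K(z))$. Therefore $\Hom(\K(z),\kn)=0$.

\smallskip\noindent{\bf Step 3.} Let $j\colon U\to X$ be the inclusion of an affine open set, and let $\kn'$ be the image of a morphism $j_*\ko_U\to\kn$. As $X$ is separated, $\ko(U)\otimes_\K\ko(U')\to\ko(U\cap U')$ is onto for every affine open $U'$. So $j_*\ko_U$ is generated by global sections, and hence so is $\kn'$. Since $\Gamma(X,\kn)$ is finite dimensional, $\kn'$ is coherent.

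Let $\kj$ be the ideal of $X\setminus U$. The morphism $j$ is affine, so $\kj\cdot j_*\ko_U=j_*\ko_U$, and thus $\kj\kn'=\kn'$. By Nakayama's lemma the support of $\kn'$ is contained in $U$. Then $\Gamma(U,\kn')=\Gamma(X,\kn')$ is finite dimensional, so $\kn'$ has finite length. By Step 2 it is zero. We conclude that
\[
\Gamma(U,H^0(M))=r(j_*\ko_U)=0
\]
for all $U$, that is, $H^0(M)=0$.

\smallskip\noindent{\bf Step 4.} A basis of the finite dimensional space $\Hom(\ko_X,M)$ gives a morphism $\ko_X\to M^{\oplus d}$. Let $C$ be its fibre. By Step 3, $H^0(C)\to\ko_X$ is onto. By (F2), applied to $H^0$, there is a morphism $Q\to C$ with $Q$ perfect and $H^0(Q)\to\ko_X$ onto.

By construction $\Hom(\ko_X,M)\to\Hom(Q,M)$ is zero. By \eqref{eq:M}, so is $h(B\otimes Q)\to h(B)$. The morphism $Q\to\ko_X$ locally has a section, so $B\otimes Q\to B$ is onto on $H^0$. Composing it with a cover $B'\to B\otimes Q$ gives the required surjection.
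\end{proof}

\section{Existence and uniqueness of Fourier--Mukai kernels}\label{sec:ker}

Here we show that \Cv\ alone determines a unique candidate for the kernel, and we prove Theorem \ref{thm:main}. We return to the notation of the introduction, and we assume that $\bT$ has enough sheaves.

\subsection{The dg lift}

We refer to \cite{Ke2} for dg categories, and we write $\rep(-,-)$ for categories of quasi-functors. A \emph{dg lift} of an exact functor is a quasi-functor which induces it up to isomorphism. All categories of complexes carry their standard enhancements. Since $\Db(\bE)\iso\bT$, the enhancement $\bT^\dg$ is the dg quotient of the dg category $\mathrm C^b(\bE)$ of bounded complexes by the acyclic ones.

The truncation argument in part (i) below comes from \cite{LO}. Part (ii) is a version of Genovese's uniqueness theorem \cite{Ge}.

\begin{prop}\label{prop:lift}
Let $\bD$ be a pretriangulated dg category.

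{\rm (i)} If an exact functor $\fF\colon\bT\to H^0(\bD)$ satisfies \Cv, there is $\fG\in\rep(\bT^\dg,\bD)$ with $H^0(\fG)|_\bE\iso\fF|_\bE$.

{\rm (ii)} Let $\fG,\fG'\in\rep(\bT^\dg,\bD)$, and suppose that $H^0(\fG)$ satisfies \Cv. Then every isomorphism $H^0(\fG)|_\bE\iso H^0(\fG')|_\bE$ is induced by an isomorphism $\fG\iso\fG'$.
\end{prop}

\begin{proof}
As $\mathrm C^b(\bE)$ is the pretriangulated hull of $\bE$, restriction gives an equivalence $\rep(\mathrm C^b(\bE),\bD)\iso\rep(\bE,\bD)$. By \cite[Thm.\ 1.6.2]{Dr}, $\rep(\bT^\dg,\bD)$ is equivalent to the full subcategory of quasi-functors which annihilate acyclic complexes.

(i) Let $\mathbf B\subseteq\bD$ be the full dg subcategory on the objects $\fF(A)$, for $A\in\bE$. By \Cv, the middle arrow in
\[
\bE\xrightarrow{\ \fF\ }H^0(\mathbf B)\longleftarrow\tau_{\le0}\mathbf B\longrightarrow\bD
\]
is a quasi-equivalence. We obtain $\fG\in\rep(\mathrm C^b(\bE),\bD)$ inducing $\fF$ on $\bE$.

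Let $0\to A\xrightarrow{u}B\to C\to0$ be exact in $\bE$. Both $\fG(\mathrm{Cone}(u))$ and $\fG(C)=\fF(C)$ are cones of $\fF(u)$. So there is an isomorphism between them compatible with the morphisms from $\fF(B)$. It is the only compatible morphism, because $\Hom(\fF(A)[1],\fF(C))=0$. Hence it is the image of the canonical map $\mathrm{Cone}(u)\to C$, and $\fG$ annihilates short exact sequences. These generate the bounded acyclic complexes, so $\fG$ descends to $\bT^\dg$.

(ii) By adjunction, the morphisms $\fG|_\bE\to\fG'|_\bE$ in $\rep(\bE,\bD)$ are the morphisms
\[
\Hom_\bE(-,-)\longrightarrow\RHom_\bD(\fG(-),\fG'(-))
\]
in the derived category of $\bE$-bimodules. The source is concentrated in degree $0$, and by \Cv\ the target has no cohomology in negative degrees. So these morphisms are the bimodule maps into $H^0$ of the target, that is, the natural transformations $H^0(\fG)|_\bE\to H^0(\fG')|_\bE$. This bijection respects composition, and therefore isomorphisms.
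\end{proof}

\subsection{The kernel}

By \cite[Thm.\ 8.9]{To}, the assignment $\kk\mapsto\Phi_\kk$ identifies $\D(\Qcoh(X_1\times X_2))$ with the category of quasi-functors from $\D(\Qcoh(X_1))$ to $\D(\Qcoh(X_2))$ which preserve direct sums. (For the description of this equivalence by integral transforms, see \cite[Thm.\ 1.2]{BFN}.)

The object $\kk$ is supported on $Z_1\times Z_2$ exactly when $\Phi_\kk$ annihilates the direct images from $X_1\setminus Z_1$ and takes values supported on $Z_2$. Such quasi-functors correspond to the sum-preserving ones between the supported categories. By compact generation we obtain an equivalence
\begin{equation}\label{eq:Toen}
\D_{Z_1\times Z_2}(\Qcoh(X_1\times X_2))\iso\rep\bigl(\Perf^\dg_{Z_1}(X_1),\D^\dg_{Z_2}(\Qcoh(X_2))\bigr).
\end{equation}

\begin{prop}\label{prop:kernel}
If an exact functor $\fF\colon\bT\to\Db_{Z_2}(X_2)$ satisfies \Cv, there is a kernel $\kk$ with $\Phi_\kk|_\bE\iso\fF|_\bE$. It is unique up to isomorphism and has bounded cohomology.
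\end{prop}

\begin{proof}
Apply Proposition \ref{prop:lift}(i) to the enhancement of $\Db_{Z_2}(X_2)$, obtaining $\fG$. Let $\kk$ correspond under \eqref{eq:Toen} to the restriction of $\fG$ to perfect complexes. For compact generators $P_i\in\Perf_{Z_i}(X_i)$, the group
\[
\Hom(P_1^\vee\boxtimes P_2,\kk[m])=\Hom(P_2,\fG(P_1)[m])
\]
vanishes for $|m|\gg0$. As $P_1^\vee\boxtimes P_2$ is a compact generator, $\kk$ is bounded; see the proof of \cite[Lemma 5.3]{CS2}.

If $\bT=\Perf_{Z_1}(X_1)$, this proves existence. Suppose that $\bT=\Db_{Z_1}(X_1)$. On $\D_{Z_1}(\Qcoh(X_1))$, the quasi-functor $\Phi_\kk$ is the left Kan extension of its restriction to compact objects. So there is a morphism $\Phi_\kk|_\bT\to\fG$ which is invertible on perfect complexes. Let $\mathsf C$ be its cone. By Lemma \ref{lem:bounded} and the boundedness of $\kk$, there is $c$ such that $\mathsf C$ sends $\bT^{\le0}$ to complexes in degrees $\le c$. By (F1), for all $K\in\bT$ and all $m$ we have $\mathsf C(K)\iso\mathsf C(K')$ for some $K'\in\bT^{\le-m}$. Hence $\mathsf C=0$.

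Uniqueness follows from Proposition \ref{prop:lift}(ii) and \eqref{eq:Toen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that (a) implies (b). For $A\in\bE$, the functor $\Hom(\fF(A),\fF(-))$ has finite dimensional values, because $Z_2$ is proper. It vanishes on $\bT^{\ge1}$ by \Cv\ and Lemma \ref{lem:cover}. Given $B\in\bE$, write it as a quotient of some $B_0\in\bE$ with $T_0(B_0)=0$. Proposition \ref{prop:efface}, applied to $B_0$, gives \Ce.

Now assume (b), and let $\kk$ be as in Proposition \ref{prop:kernel}. By Proposition \ref{prop:extend} we have $\fF\iso\Phi_\kk$. Any other kernel of $\fF$ is isomorphic to $\kk$, again by Proposition \ref{prop:kernel}.
\end{proof}

\section{Functors without a kernel}\label{sec:counter}

This section is devoted to the following result, in which $X_1$ need not be normal.

\begin{prop}\label{prop:counter}
Suppose that $\bT$ has enough sheaves and that $\dim\ko_{X_1,z}\ge2$ for a closed point $z\in Z_1$. Then there are a smooth quasi-projective variety $Y$ and an exact functor $\bT\to\Db(Y)$ which satisfies \Cv\ and has no dg lift. If $z$ is isolated in $Z_1$, one can take $Y=\PP^1$.
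\end{prop}

As in \cite{CO}, the strategy is to produce two non-isomorphic exact functors which agree on a subcategory that determines dg lifts. We start from a direct sum of two functors with dg lifts, and we change its action on morphisms by a derivation. The derivation will be inner on each distinguished triangle, but not on the whole category.

\subsection{Two functors with dg lifts}

Fix $n\ge2$. Let $R=\K[x_1,\dots,x_n]$, let $\mathfrak m$ be the ideal of the origin, and put
\[
x:=x_1,\qquad\Lambda:=R/(x_1^2,x_2,\dots,x_n)=\K[x]/(x^2).
\]
For a finitely generated $R$-module $B$, let $B^*$ be the space of linear forms vanishing on some $\mathfrak m^jB$. Then $B^*=\Hom_R(B,R^*)$, and $R^*$ is the injective hull of $R/\mathfrak m$. So the bifunctor
\[
V(B,A):=B^*\otimes_\K A\subseteq\Hom_\K(B,A)
\]
is exact in each variable. Write $[x_i,\phi]=x_i\phi-\phi x_i$, and define $\rho\colon V^{\oplus(n+2)}\to V$ by
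\[
\rho(\phi_0,\dots,\phi_{n+1})=[x_1,\phi_0]+x_1^2\phi_1+x_2\phi_2+\dots+x_n\phi_n-\phi_{n+1}x_2.
\]
Setting $\bar A:=A/(x_1^2,x_2,\dots,x_n)A$, the cokernel of $\rho$ is
\[
\Theta(B,A)=V(B,\bar A)\big/\bigl([x_1,V(B,\bar A)]+[x_2,V(B,\bar A)]\bigr).
\]
For bounded complexes $K$ and $L$, we write $V(K,L)$ for the complex $K^*\otimes_\K L$.

We treat two cases at the same time:
\begin{itemize}
\item[(I)] $\bS=\Db_{\{0\}}(\Aff^n)$ and $Y=\PP^1$;
\item[(II)] $\bS=\Db(\Aff^n)$ and $Y=Y'\times(\Aff^n\times\PP^1)$, where $Y'=(\Aff^n\times\PP^1)\setminus\{(0,0)\}$.
\end{itemize}

\begin{lem}\label{lem:pair}
In both cases there are exact functors $\fG_1,\fG_2\colon\bS\to\Db(Y)$ with dg lifts, and a vector space $W\ne0$, such that $\fG:=\fG_1\oplus\fG_2$ satisfies \Cv\ and there is a quasi-isomorphism of dg bifunctors
\begin{equation}\label{eq:fibre}
\RHom(\fG_1(K),\fG_2(L))\iso\mathrm{fibre}\bigl(V(K,L)^{\oplus(n+2)}\xrightarrow{\ \rho\ }V(K,L)\bigr)\otimes_\K W.
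\end{equation}
\end{lem}

\begin{proof}
\emph{Case} (I). We use complexes of finite length modules, for which $V=\Hom_\K$. By Beilinson's equivalence, $\Db(\PP^1)$ is the derived category of finite dimensional representations of the Kronecker quiver. Define exact functors from modules to representations by
\begin{align*}
\fG_1(B)&=(B\rightrightarrows B^{\oplus2}),&&\text{with arrows }(1,0)^t\text{ and }(x_1,x_2)^t,\\
\fG_2(A)&=(A^{\oplus(n+1)}\rightrightarrows A),&&\text{with arrows }(1,0,\dots,0)\text{ and }(x_1,x_1^2,x_2,\dots,x_n),
\end{align*}
and apply them termwise to complexes. Condition \Cv\ holds because modules are sent to representations. By the standard resolution for quivers, $\RHom(\fG_1(K),\fG_2(L))$ is the fibre of the map $V^{\oplus(n+1)}\oplus V^{\oplus2}\to V^{\oplus2}$ which sends $(\phi_0,\dots,\phi_n;\psi,\phi_{n+1})$ to
\[
\bigl(\phi_0-\psi,\ \ x_1\phi_0+x_1^2\phi_1+x_2\phi_2+\dots+x_n\phi_n-\psi x_1-\phi_{n+1}x_2\bigr).
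\]
Eliminating $\psi$ gives \eqref{eq:fibre} with $W=\K$.

\emph{Case} (II). We use bounded complexes of finitely generated projective modules. Let $q_1,q_2\colon Y\to\Aff^n$ be the projections, with $q_1$ factoring through $Y'$. Let $\ko(a,b)$ be the line bundles pulled back from the two copies of $\PP^1$, in the same order.

The map $\rho$ is given by $n+2$ elements of $R\otimes_\K R$, the first factor acting on $B$ and the second on $A$. View them as elements of $H^1(\Aff^n\times\Aff^n\times\PP^1,\ko(-2))$. After pulling back and twisting, they define an extension of vector bundles on $Y$,
\[
0\to\ko(-1,-2)\to\mathcal V\to\ko(-1,0)^{\oplus(n+2)}\to0.
\]
Put $\fG_1=q_1^*$ and $\fG_2=q_2^*(-)\otimes\mathcal V[n]$.

The direct image of $\mathcal V$ on $Y'\times\Aff^n$ is the fibre of $\rho\colon\ko(-1)^{\oplus(n+2)}\to\ko(-1)$. The bundle $\ko(-1)$ has no cohomology on $\Aff^n\times\PP^1$. Hence the local cohomology sequence at $(0,0)$ gives
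\[
\mathbf R\Gamma(Y',\ko(-1))\iso R^*\otimes_\K W[-n],\qquad W:=\K[t,t^{-1}]/\K[t].
\]
Since $K^\vee\otimes_RR^*=K^*$, the projection formula yields \eqref{eq:fibre}.

It remains to check \Cv. For a module $A$, both $\fG_1(A)$ and $\fG_2(A)[-n]$ are sheaves. So negative extensions could only occur from $\fG_1$ to $\fG_2$, and \eqref{eq:fibre} excludes them.
\end{proof}

Taking cohomology in \eqref{eq:fibre}, we obtain a natural exact sequence
\begin{multline}\label{eq:seq}
0\to\bigoplus_i\Theta(H^i(K),H^{i-1}(L))\otimes W\xrightarrow{\ \iota\ }\Hom(\fG_1(K),\fG_2(L))\\
\xrightarrow{\ \sigma\ }\bigoplus_iV(H^i(K),H^i(L))^{\oplus(n+2)}\otimes W.
\end{multline}
Shifting $K$ and $L$ simultaneously renumbers the summands, up to signs. Because $[x,-]$ vanishes on $\Theta$, we have
\begin{equation}\label{eq:commute}
\fG_2(x\cdot\id_L)\circ\eta=\eta\circ\fG_1(x\cdot\id_K)\qquad\text{for all }\eta\in\ker\sigma.
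\end{equation}

\subsection{The modified functor}

Let $N$ be a finite dimensional $\Lambda$-module. The Koszul complex of the operators $x_i\otimes1-1\otimes x_i$ on $R\otimes_\K N^*$ is a free resolution of $N^*$, so its dual is an injective resolution of $N$. Hence $\Ext^\bullet_R(B,N)$ is the Koszul cohomology of the operators $[x_i,-]$ on $V(B,N)$. The $(1,2)$-component of a $2$-coboundary has the form $[x_1,\phi_2]-[x_2,\phi_1]$. Taking this component therefore defines a map
\[
\nu\colon\Ext^2_R(B,N)\longrightarrow\Theta(B,N),
\]
which is natural in $B$ and $N$.

For $K\in\bS$ put $N(K):=\overline{H^{-1}(K)}$. The truncation $\tau_{\ge-1}\tau_{\le0}K$ defines a class in $\Ext^2_R(H^0(K),H^{-1}(K))$, natural in $K$. Let $e_K$ be its image in $\Ext^2_R(H^0(K),N(K))$. Fix $0\ne w\in W$. For a $\Lambda$-linear map $g\colon N(K)\to N(L)$, set
\[
\lambda(g):=\iota\bigl(\nu(g\circ e_K)\otimes w\bigr)\in\Hom(\fG_1(K),\fG_2(L)),
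\]
using the summand $i=0$ of \eqref{eq:seq}. By the naturality of $e$, $\nu$ and $\iota$, for morphisms $f_1\colon K'\to K$ and $f_2\colon L\to L'$ we have
\begin{equation}\label{eq:bimod}
\lambda\bigl(N(f_2)\circ g\circ N(f_1)\bigr)=\fG_2(f_2)\circ\lambda(g)\circ\fG_1(f_1).
\end{equation}

An \emph{Euler operator} on a $\Lambda$-module is a $\K$-linear endomorphism $\nabla$ with $\nabla x-x\nabla=x$. The difference of two Euler operators is $\Lambda$-linear. The next lemma rests on the familiar splitting of modules over an algebra with two square-zero generators.

\begin{lem}\label{lem:euler}
The terms of any bounded complex $(N,d)$ of finite dimensional $\Lambda$-modules carry Euler operators which commute with $d$.
\end{lem}

\begin{proof}
The complex is a graded module over the self-injective algebra $\K[x,d]/(x^2,d^2)$, whose socle is spanned by $xd$. A homogeneous element not annihilated by $xd$ generates a free direct summand. Such a summand is a shift of $\Lambda\xrightarrow{\id}\Lambda$, and on it we use $x\,\partial/\partial x$.

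We may thus assume that $xd=0$ on $N$. Then $x$ and $d$ annihilate $S:=xN+dN$. Choose a graded vector space complement $C$ of $S$. Let $\nabla$ be multiplication by $-i$ on $C^i$ and by $1-i$ on $S^i$. Since $xC^i\subseteq S^i$ and $dC^i\subseteq S^{i+1}$, we get $\nabla x-x\nabla=x$ and $\nabla d=d\nabla$.
\end{proof}

Choose an Euler operator $\nabla_K$ on $N(K)$ for every $K\in\bS$. For $f\colon K\to L$, the map
\[
f':=\nabla_L\circ N(f)-N(f)\circ\nabla_K
\]
is $\Lambda$-linear. We define
\[
\delta(f):=\sum_{i\in\mathbb Z}\lambda\bigl((f[i])'\bigr)[-i]\in\Hom(\fG_1(K),\fG_2(L)).
\]
The $i$-th term lies in the $i$-th summand of the image of $\iota$. In particular the sum is finite, $\sigma(\delta(f))=0$, and $\delta$ vanishes on morphisms between modules. Moreover $\delta$ is $\K$-linear, $\delta(f[1])=\delta(f)[1]$, and \eqref{eq:bimod} gives
\[
\delta(g\circ f)=\delta(g)\circ\fG_1(f)+\fG_2(g)\circ\delta(f).
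\]
So we obtain a functor $\fF\colon\bS\to\Db(Y)$ by setting
\[
\fF(K):=\fG_1(K)\oplus\fG_2(K),\qquad
\fF(f):=\begin{pmatrix}\fG_1(f)&0\\ \delta(f)&\fG_2(f)\end{pmatrix}.
\]
It commutes with the shift through the same isomorphisms as $\fG$. It coincides with $\fG$ on the category of modules, and so it satisfies \Cv.

\begin{lem}
The functor $\fF$ is exact.
\end{lem}

\begin{proof}
Extend a distinguished triangle to a sequence $f_j\colon K_j\to K_{j+1}$, for $j\in\mathbb Z$, with $K_{j+3}=K_j[1]$ and $f_{j+3}=f_j[1]$. Then $N(K_\bullet)$ is a bounded complex of $\Lambda$-modules. Let $\nabla_j$ be Euler operators on it as in Lemma \ref{lem:euler}. The maps $\gamma_j:=\nabla_{K_j}-\nabla_j$ are $\Lambda$-linear, and
\[
f_j'=\gamma_{j+1}\circ N(f_j)-N(f_j)\circ\gamma_j.
\]
Put $\eta_j:=\sum_i\lambda(\gamma_{j+3i})[-i]$. Then $\eta_{j+3}=\eta_j[1]$, and by \eqref{eq:bimod}
\[
\delta(f_j)=\eta_{j+1}\circ\fG_1(f_j)-\fG_2(f_j)\circ\eta_j.
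\]
Thus the matrices $\left(\begin{smallmatrix}1&0\\ \eta_j&1\end{smallmatrix}\right)$ give an isomorphism from the image of the triangle under $\fG$ to its image under $\fF$. The latter is therefore distinguished.
\end{proof}

\begin{lem}\label{lem:test}
There is $K_0\in\Db_{\{0\}}(\Aff^n)$ such that $\delta(x\cdot\id_K)\ne0$ for every $K\in\bS$ having $K_0$ as a direct summand.
\end{lem}

\begin{proof}
Define $\phi\in V(\Lambda,\Lambda)=\mathrm{End}_\K(\Lambda)$ by $\phi(1)=0$ and $\phi(x)=1$. Consider the Koszul $2$-cochain whose $(1,2)$-component is $\phi$ and whose other components are zero. It is a cocycle, since $x_3,\dots,x_n$ annihilate $\Lambda$. Its class in $\Ext^2_R(\Lambda,\Lambda)$ defines a complex $K_0$ with $H^0(K_0)=H^{-1}(K_0)=\Lambda$ and $\nu(e_{K_0})=[\phi]$. The endomorphism $x\phi$ has trace $1$, so it is not a sum of commutators. Hence $\nu(x\cdot e_{K_0})\ne0$.

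By naturality, $\nu(x\cdot e_K)\ne0$ whenever $K_0$ is a summand of $K$. Since $(x\cdot\id_K)'$ is multiplication by $x$, the component of $\delta(x\cdot\id_K)$ with $i=0$ is $\nu(x\cdot e_K)\otimes w\ne0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:sharp}}

We now transport $\fF$ to an arbitrary source.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $n=\dim\ko_{X_1,z}$, and let $U$ be an affine open neighbourhood of $z$ of dimension $n$. If $z$ is isolated in $Z_1$, we take $U\cap Z_1=\{z\}$ and use case (I). Otherwise we use case (II). Noether normalization gives a finite morphism $\pi\colon U\to\Aff^n$. After composing each coordinate with the minimal polynomial of its value at $z$, we have $\pi(z)=0$. The functor
\[
\Pi\colon\bT\to\bS,\qquad\Pi(K)=\pi_*(K|_U),
\]
has a dg lift and commutes with taking cohomology sheaves. So $\fF\circ\Pi$ is an exact functor satisfying \Cv.

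Suppose that $\fF\circ\Pi$ has a dg lift. It agrees with $\fG\circ\Pi$ on $\bE$. By Proposition \ref{prop:lift}(ii) there is an isomorphism of exact functors $\theta\colon\fF\circ\Pi\to\fG\circ\Pi$ which is the identity on $\bE$, and hence on every $\bE[i]$. Let $(\alpha\ \ \beta)$ be the second row of the matrix of $\theta$. For $f\colon K\to L$ in $\bT$, naturality gives
\begin{align*}
\beta_L\circ\fG_2(\Pi f)&=\fG_2(\Pi f)\circ\beta_K,\\
\alpha_L\circ\fG_1(\Pi f)+\beta_L\circ\delta(\Pi f)&=\fG_2(\Pi f)\circ\alpha_K.
\end{align*}
So $\beta$ is an endomorphism of the exact functor $\fG_2\circ\Pi$. It is the identity on $\bE$, and is therefore invertible. The morphisms $\eta_K:=\beta_K^{-1}\circ\alpha_K$ vanish for $K\in\bE[i]$, and they satisfy
\begin{equation}\label{eq:inner}
\delta(\Pi f)=\fG_2(\Pi f)\circ\eta_K-\eta_L\circ\fG_1(\Pi f).
\end{equation}

We claim that $\sigma(\eta_L)=0$ for all $L\in\bT$. Given $i$, choose $P\in\bE$ and $f\colon P[-i]\to L$ which is onto on $H^i$. Applying $\sigma$ to \eqref{eq:inner} gives $\sigma(\eta_L\circ\fG_1(\Pi f))=0$. So the $i$-th component of $\sigma(\eta_L)$ vanishes after composition with the surjection $\Pi P\to H^i(\Pi L)$, and hence it is zero. This proves the claim.

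If $L$ is supported at $z$, multiplication by $\pi^*x$ is an endomorphism of $L$. Applying \eqref{eq:inner} to it, and using the claim and \eqref{eq:commute}, we find
\begin{equation}\label{eq:zero}
\delta(x\cdot\id_{\Pi L})=0.
\end{equation}

Now let $L$ be the summand of $\pi^*K_0$ supported at $z$, extended by zero to $X_1$. It is perfect, so it lies in $\bT$, and $\Pi L\iso K_0\otimes_R\widehat\ko_{X_1,z}$. The map $\K[[x_1,\dots,x_n]]\to\widehat\ko_{X_1,z}$ is finite, and it is injective because both rings have dimension $n$. By Hochster's theorem \cite{Ho}, a regular local ring containing a field is a direct summand of any module-finite extension. (If $X_1$ is smooth, the extension is even free.) Hence $K_0$ is a direct summand of $\Pi L$, and \eqref{eq:zero} contradicts Lemma \ref{lem:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fourier--Mukai functors have dg lifts. So Proposition \ref{prop:counter} gives the counterexamples in (i) and (ii).

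Suppose that $\dim\ko_{X_1,z}\le1$ for all $z\in Z_1$. As $X_1$ is normal, it is regular of dimension at most one near $Z_1$, so $\Coh_{Z_1}(X_1)$ is hereditary. By Propositions \ref{prop:kernel} and \ref{prop:extend}, every exact functor satisfying \Cv\ is of Fourier--Mukai type. This proves (ii).

Under the condition in (i), write $Z_1=Z'\sqcup Z''$, where $Z''$ is the set of isolated points. Then $\Db_{Z_1}(X_1)=\Db_{Z'}(X_1)\times\Db_{Z''}(X_1)$. Consider an exact functor satisfying \Cv, with $Z_2$ proper. Its restriction to the first factor has a kernel by Lemma \ref{lem:normal} and Theorem \ref{thm:main}(a). Its restriction to the second has a kernel by (ii). The direct sum of the two kernels represents the functor.
\end{proof}

\begin{remark}
(i) In case (I), $\fF$ is t-exact for the heart of quiver representations. So a t-exact functor from $\Db_{\{0\}}(\Aff^2)$ to the derived category of a hereditary algebra need not be the derived functor of its restriction to the hearts.

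(ii) The proof of Proposition \ref{prop:counter} uses that isomorphisms of exact functors commute with shifts, and we make no claim about the underlying additive functors. The same compatibility is essential for the non-standard derived equivalences of \cite{HXZ}.

(iii) Theorem \ref{thm:main} and Proposition \ref{prop:counter} both allow non-normal schemes, but for these they do not cover all cases. For instance, we do not know whether \Cv\ is sufficient when $Z_1$ is a singular point of a curve.
\end{remark}

\end{document}
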